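\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}

\begin{document}
\title{De-reserving Reserves in One Step:\\ A Short Proof of the DA-BT Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aygün and Turhan (2023) characterize deferred acceptance with backward
transfers (DA-BT), their mechanism for admissions to technical colleges in
India, by individual rationality, meritocracy, non-wastefulness, open-first,
and incentive compatibility. We give a short proof that invokes no theorem of
matching theory. The backward transfers rule stops where a nondecreasing
count first reaches a fixed level, and the axioms select the same point. One
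truncation argument then rules out both misreported preferences and withheld
category membership. The proof determines the category of every position as
well as the matching. It also corrects a minor conflict between open-first
and the categories recorded at undersubscribed institutions.
\end{abstract}

\noindent\textbf{Keywords:} Reserve systems, de-reservation, deferred
acceptance, axiomatic characterization.

\noindent\textbf{JEL Codes:} C78, D47.

\section{Introduction}

An institution that reserves positions for a group must decide what to do
when too few members of the group apply. Indian technical colleges reserve
positions for \emph{Scheduled Castes} (SC), \emph{Scheduled Tribes} (ST), and
\emph{Other Backward Classes} (OBC). All other applicants form the
\emph{General Category} (GC), and all other positions are \emph{open}. A
vacant SC or ST position stays vacant, whereas a vacant OBC position is
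\emph{de-reserved} and becomes open.

Because open positions are filled first, de-reservation can repeat: a new
open position may go to an OBC applicant, who then vacates another OBC
position. The \emph{Backward Transfers} (BT) choice rule of Aygün and Turhan
(2023) follows this process to its end within each institution. Their main
result, Theorem 4, says that deferred acceptance under these rules (DA-BT) is
the only mechanism satisfying five axioms drawn from Indian law and
policy.\footnote{We follow the statements and numbering of the May 2022
version, arXiv:2103.05899.}

\subsection*{The Existing Proof and a Shorter One}

The original proof develops a termination criterion for BT, establishes
substitutability and size monotonicity by cases, and shows separately that
declaring a category cannot hurt an applicant at one institution. It checks
the axioms along the algorithm and derives stability from them, one category
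at a time. Incentives and uniqueness then come from three outside sources:
Hatfield and Milgrom (2005), Afacan (2017), and Hatfield, Kominers, and
Westkamp (2021).

We use none of these results. Three observations take their place.
\begin{enumerate}
\item Add to $k$ the number of OBC applicants outside the top $k$. BT stops
at the first $k$, starting from the original open capacity, at which this
count covers all open and OBC positions (Theorem 1). Substitutability and
size monotonicity both follow from one set inclusion.
\item At a single institution, the axioms describe that same $k$. One lemma
therefore serves both directions of the characterization, and stability is
never needed.
\item An unmatched individual who withdraws her category only weakens what
the axioms demand. The usual truncation argument for preferences therefore
covers withheld membership too.
\end{enumerate}

Section 2 sets up the model. Section 3 states the formula for BT and the
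characterization (Theorem 2). Section 4 relates the argument to earlier work,
and Section 5 concludes. The Appendix contains the complete proofs.

\section{Framework}

The sets $\mathcal I$ of individuals and $\mathcal S$ of institutions are
finite, and $\mathcal R=\{SC,ST,OBC\}$. Institution $s$ has $q_s^o$ open
positions, $q_s^r$ positions reserved for each $r\in\mathcal R$, and a strict
merit order $\succ_s$ on $\mathcal I$.\footnote{Institutions may also find
some individuals unacceptable. The end of the Appendix covers this case.} We
write
\[
m_s=q_s^o+q_s^{OBC}.
\]
The \emph{top $k$} of a set are its $k$ best members under $\succ_s$, or all
its members if it has fewer than $k$.

Individual $i$ reports a strict preference $P_i$ on
$\mathcal S\cup\{\emptyset\}$, with weak version $R_i$, and a category
$t_i\in\mathcal R\cup\{GC\}$. Here $\emptyset$ means being unmatched, and $s$
is \emph{acceptable} to $i$ if $sP_i\emptyset$. A profile of reports is
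written $(P,T)$. For $A\subseteq\mathcal I$, let $A^r=\{i\in A:t_i=r\}$.

\subsection{Rosters, Assignments, and Mechanisms}

\paragraph{Roster.} A \textbf{roster} at $s$ is a list
$E=(E_o,E_{SC},E_{ST},E_{OBC})$ of disjoint sets of individuals, the holders
of each kind of position. We require $E_r\subseteq\mathcal I^r$ and
$|E_r|\le q_s^r$ for $r\in\mathcal R$. The union of the four sets, written
$\overline E$, may not exceed the total capacity of $s$. The set $E_o$ may
have more than $q_s^o$ members.

\paragraph{Assignment.} An \textbf{assignment} $\eta$ gives each institution
a roster $\eta(s)$, with nobody on two rosters. Its \textbf{matching} $\mu$
forgets the categories: $\mu_s$ is the set of individuals on $\eta(s)$, and
$\mu_i$ is the institution of $i$, or $\emptyset$.

\paragraph{Mechanisms.} A \textbf{mechanism} selects an assignment at each
profile. It is \textbf{incentive-compatible} if there is no profile $(P,T)$
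at which some $i$ obtains a match that is better under $P_i$ by reporting
$(\widetilde P_i,\widetilde t_i)$ with
$\widetilde t_i\in\{t_i,GC\}$.\footnote{These are the deviations treated by
Aygün and Turhan (2023). Membership can be withheld but not fabricated.}

\section{De-reservation in One Step}

We fix an institution and drop its subscript when no confusion can arise.

\subsection*{The Backward Transfers Rule}

Let $A$ be a set of applicants. An \emph{iteration with $k$ open positions}
gives these positions to the top $k$ of $A$. Among the others, it admits the
top $q^{SC}$ SC members, the top $q^{ST}$ ST members, and the top $m-k$ OBC
members to positions of their own categories. BT starts with $k=q^o$. Whenever
an iteration leaves $\tau>0$ OBC positions vacant, BT starts over with $k+\tau$
open positions. The chosen set $C(A)$ consists of those admitted in the first
iteration with no OBC vacancy.

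To find that iteration directly, let $L_k(A)$ be $A$ without its top $k$, and
put
\[
f_A(k)=k+|L_k(A)^{OBC}|,\qquad
\kappa(A)=\min\{k\ge q^o: f_A(k)\ge m\}.
\]
Since $f_A(m)\ge m$, we have $\kappa(A)\le m$. Let $E^k(A)$ be the list that
gives open positions to the top $k$ of $A$ and, for each $r\in\mathcal R$,
category $r$ positions to the top $q^r$ of $L_k(A)^r$. This list uses the
\emph{original} capacities of all three reserve categories.

\begin{thm}
The last iteration of BT on $A$ has $\kappa(A)$ open positions and produces
the roster $E^{\kappa(A)}(A)$.
\end{thm}

\begin{example}
Let $(q^o,q^{SC},q^{ST},q^{OBC})=(1,1,0,3)$, so that $m=4$. Applicants
$i_1,\dots,i_6$, in decreasing order of merit, have categories GC, OBC, SC,
GC, OBC, SC. Then $f_A(1)=f_A(2)=3$ and $f_A(3)=4$, so $\kappa(A)=3$. The open
positions go to $i_1,i_2,i_3$, an OBC position goes to $i_5$, and the SC
position goes to $i_6$.
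\end{example}

\subsection{The DA-BT Mechanism}

A mechanism must attach categories to the chosen set $C(A)$. We denote the
resulting roster by $B(A)$. If $|A|\ge m$, it is the roster of the last
iteration. If $|A|<m$, everyone is chosen. In that case $B(A)$ records as OBC
the longest bottom segment of $A$ that contains only OBC members and has size
at most $q^{OBC}$, and records everyone else as open. Remark 1 explains this
convention and its alternative.

\paragraph{Step $n\ge1$.} Every individual who is not currently held applies
to her best acceptable institution that has not rejected her, if there is
one. Each institution $s$ pools its new applicants with those it holds. If the
pool is $A$, it holds the roster $B_s(A)$ and rejects $A\setminus C_s(A)$.

\medskip
The outcome consists of the rosters held after the first step with no
rejection. Such a step exists because no institution rejects the same person
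twice.

\subsection{Characterization of DA-BT}

Fix a profile and an assignment $\eta$ with matching $\mu$. Say that $i$
\textbf{claims} $s$ if $sP_i\mu_i$. The following axioms of Aygün and Turhan
(2023) apply to every $i$ and $s$, with $E=\eta(s)$.

\paragraph{Individual rationality.} $\mu_iR_i\emptyset$.

\paragraph{Meritocracy (M).} If $i$ claims $s$, then everyone in $E_o$
outranks $i$ at $s$. If also $t_i\in\mathcal R$, so does everyone in
$E_{t_i}$.

\paragraph{Non-wastefulness (N).} If $i$ claims $s$, then
$|E_o|+|E_{OBC}|=m_s$. If also $t_i\in\mathcal R$, then
$|E_{t_i}|=q_s^{t_i}$.

\paragraph{Open-first.} The roster meets three conditions:
\begin{itemize}
\item[(O1)] $|E_o|+|E_{OBC}|=\min\{|\overline E|,m_s\}$.
\item[(O2)] Everyone in $E_o$ outranks everyone in
$\overline E\setminus E_o$.
\item[(O3)] Moving an individual $j\in E_o$ with $t_j\in\mathcal R$ to
$E_{t_j}$ never yields a roster satisfying (O1) and (O2).\footnote{The result
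of the move must respect the reserve capacities. This is implicit in the
original definition: otherwise no assignment would satisfy the axioms with
one open position, one OBC position, and two OBC applicants.}
\end{itemize}

A mechanism satisfies one of these axioms if its outcome does at every
profile.

\begin{thm}[Aygün and Turhan, 2023, Theorem 4]
For any capacities and merit orders, DA-BT satisfies individual rationality,
meritocracy, non-wastefulness, open-first, and incentive compatibility, and
no other mechanism satisfies all five.
\end{thm}

\begin{rem}
The original proof reads categories from the last iteration even when
$|A|<m$, and this conflicts with (O3). With $q^o=q^{OBC}=1$, a lone OBC
applicant receives an open position in the last iteration, yet moving her to
the OBC position preserves (O1) and (O2). Our definition of $B(A)$ removes the
conflict without changing the axioms or anyone's institution. Alternatively,
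one may keep the last iteration's categories everywhere and, for rosters with
fewer than $m_s$ members, replace (O1)--(O3) by the requirement that everyone
hold an open position. We prove Theorem 2 under both conventions.
\end{rem}

\section{Related Literature}

Our argument draws on three lines of work.

\paragraph{1. De-reservation in India.} Baswana et al.\ (2019) transfer OBC
vacancies to the open category between runs of deferred acceptance. The BT
rule, the axioms, and the characterization are due to Aygün and Turhan
(2023). For $k\le|A|$, the count $f_A(k)$ already occurs in the proof of their
termination lemma. What we add is its use to solve the axioms, with (O3)
expressing the minimality of $\kappa(A)$. They also note that a soft OBC
reserve reproduces the set chosen by BT, though not its categories. Aygün and
Turhan (2026, Theorem 5) prove substitutability and size monotonicity for a
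wider family of transfer rules. Our Lemma 1 concerns BT alone.

\paragraph{2. From choice rules to mechanisms.} Do\u{g}an, Imamura, and
Yenmez (2022) give a general method for turning a characterization of choice
rules into one of deferred acceptance. The idea of reading the axioms on the
set of individuals who weakly prefer an institution to their match is taken
from them. Hu and Zhang (2026) extend the method to outcomes that record
position types. Under a different axiom, verifiability, they characterize
mechanisms that include one related to backward transfers. Applying the method
here would still require our Lemmas 1 and 2, together with a further argument
for withheld membership, so we argue directly.

\paragraph{3. Incentives under deferred acceptance.} Lemma 3 is the classical
optimality argument of Gale and Shapley (1962), together with the rural
hospitals count in the form given by Hatfield and Milgrom (2005). We also
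follow Hatfield and Milgrom in deriving strategy-proofness from these facts by
shortening preference lists. The uniqueness argument goes back to Alcalde and
Barberà (1994); see also Hirata and Kasuya (2017). Declaring a category can be
treated as a priority improvement in the sense of Balinski and Sönmez (1999)
and Afacan (2017), as in the original proof. We instead let the category
change inside the truncation argument.

\section{Conclusion}

The BT rule and the axioms lead to the same number $\kappa(A)$ of open
positions, and this number weakly falls as the applicant pool grows. These two
facts reduce the characterization of DA-BT to elementary arguments about
deferred acceptance. The proof includes the incentive compatibility theorem of
Aygün and Turhan (2023, Theorem 3). Their Theorem 1, that declaring a category
never hurts under BT, is its one-institution case.

\section{Appendix}

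\paragraph{Proof of Theorem 1.} Write $f$, $L_k$, and $\kappa$ without $A$.
The increment $f(k)-f(k-1)$ is $0$ if $A$ has a $k$th best member and she is
OBC, and is $1$ otherwise. Hence, for $k>q^o$,
\begin{equation}\label{eq:first}
k=\kappa\iff f(k)=m\text{ and the $k$th best member of $A$, if any, is not OBC.}
\end{equation}

An iteration with $k$ open positions leaves $\max\{m-f(k),0\}$ OBC vacancies.
If $q^o\le k<\kappa$, BT therefore raises $k$ to
\[
k+m-f(k)=m-|L_k^{OBC}|\le m-|L_\kappa^{OBC}|\le\kappa.
\]
So BT reaches $\kappa$ and stops there. If $\kappa=q^o$, its final OBC
capacity $m-\kappa$ equals $q^{OBC}$. If $\kappa>q^o$, then \eqref{eq:first}
gives $|L_\kappa^{OBC}|=m-\kappa<q^{OBC}$, so either capacity admits all of
$L_\kappa^{OBC}$. In both cases the roster is $E^\kappa(A)$. \qed

\medskip
Since the last iteration has no OBC vacancy, either it fills all $m$ open and
OBC positions, or an open position is vacant and all of $A$ hold open
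positions. Thus $E=E^\kappa(A)$ satisfies
\begin{equation}\label{eq:count}
|E_o|+|E_{OBC}|=\min\{|A|,m\}.
\end{equation}

\paragraph{Proof of Theorem 2.} We use three lemmas. The first two concern a
single institution.

\begin{lem}
If $A\subseteq A'$, then $A\setminus C(A)\subseteq A'\setminus C(A')$ and
$|C(A)|\le|C(A')|$.
\end{lem}

\paragraph{Proof of Lemma 1.} For every $k$ we have
$L_k(A)\subseteq L_k(A')$. Hence $f_A\le f_{A'}$ and
$\kappa(A')\le\kappa(A)$. Writing $L(A)=L_{\kappa(A)}(A)$, we obtain
\[
L(A)\subseteq L(A').
\]
By Theorem 1, $i$ is rejected from $A$ exactly when she lies in $L(A)$ and is
either GC or outranked by at least $q^{t_i}$ members of $L(A)^{t_i}$. This
condition persists when $L(A)$ grows. By \eqref{eq:count},
\[
|C(A)|=\min\{|A|,m\}+\sum_{r\in\{SC,ST\}}\min\{|L(A)^r|,q^r\},
\]
and no term decreases when $A$ grows. \qed

\medskip
Say that a roster $E$ \textbf{fits} $A$ if $\overline E\subseteq A$ and $E$
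satisfies (M), (N), and open-first when the claimants are the members of
$A\setminus\overline E$.

\begin{lem}
Exactly one roster fits $A$, namely $B(A)$.
\end{lem}

\paragraph{Proof of Lemma 2.} Suppose (O1) and (O2) hold. The move in (O3)
preserves (O2) exactly when $j$ is the lowest member of $E_o$. It preserves
(O1) exactly when $j$ is OBC, and it then yields a roster exactly when
$|E_{OBC}|<q^{OBC}$. We may therefore replace (O3) by
\begin{itemize}
\item[(O3$'$)] If $|E_{OBC}|<q^{OBC}$, the lowest member of $E_o$, if any, is
not OBC.
\end{itemize}

\subparagraph{Case 1: $|A|<m$.} Here (N) holds exactly when $\overline E=A$,
which makes (M) vacuous. Then (O1) says that no SC or ST position is used,
(O2) says that $E_{OBC}$ is a bottom segment of $A$, and (O3$'$) says that
this segment cannot be extended. This is the definition of $B(A)$.

\subparagraph{Case 2: $|A|\ge m$.} Let $E$ fit $A$, and put $k=|E_o|$. We have
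$|E_{OBC}|=m-k$, by (N) if there is a claimant and by (O1) otherwise. In
particular $k\ge q^o$. By (M) and (O2), $E_o$ is the top $k$ of $A$. For each
$r\in\mathcal R$, the members of $L_k(A)^r\setminus E_r$ are claimants. So
either $E_r=L_k(A)^r$, or (N) and (M) make $E_r$ the top $q^r$ of that set.
Thus $E=E^k(A)$ and $f_A(k)\ge m$.

If $k=q^o$, this gives $k=\kappa(A)$. If $k>q^o$, then $|E_{OBC}|<q^{OBC}$, so
$E_{OBC}=L_k(A)^{OBC}$ and $f_A(k)=m$. Now (O3$'$) and \eqref{eq:first} give
$k=\kappa(A)$. In both cases $E=B(A)$ by Theorem 1.

Conversely, $E=E^{\kappa(A)}(A)$ satisfies (M), (O2), and the second part of
(N) by construction. Equation \eqref{eq:count} gives (O1) and the first part
of (N). If $|E_{OBC}|<q^{OBC}$, it also gives $\kappa(A)=|E_o|>q^o$, and then
(O3$'$) follows from \eqref{eq:first}. \qed

\medskip
Lemma 2 has two immediate consequences. First, a roster that fits a set still
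fits it after some claimants are deleted, so
\begin{equation}\label{eq:delete}
C(A')\subseteq A\subseteq A'\quad\Longrightarrow\quad B(A)=B(A').
\end{equation}
Second, call an assignment \textbf{admissible} at a profile if it satisfies
the four axioms of Section 3.2, and let $D_s(\mu)=\{i:sR_i\mu_i\}$. The
claimants of $s$ form the set $D_s(\mu)\setminus\mu_s$. Hence an individually
rational assignment $\eta$ is admissible exactly when
\begin{equation}\label{eq:fixed}
\eta(s)=B_s(D_s(\mu))\quad\text{for every }s.
\end{equation}

\begin{lem}
At every profile, the DA-BT outcome $\eta^*$ is admissible. For any admissible
$\eta$, the matchings $\mu^*$ and $\mu$ satisfy $\mu_i^*R_i\mu_i$ for all $i$,
and they match the same individuals.
\end{lem}

\paragraph{Proof of Lemma 3.} Let $D_s^n$ be the set of all who apply to $s$
in the first $n$ steps. We show by induction that $s$ holds $B_s(D_s^n)$ after
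step $n$; for $n=0$ this is the empty roster. Those rejected by $s$ before
step $n$ form the set $D_s^{n-1}\setminus C_s(D_s^{n-1})$, which is disjoint
from $C_s(D_s^n)$ by Lemma 1. The pool at step $n$ therefore lies between
$C_s(D_s^n)$ and $D_s^n$, and \eqref{eq:delete} completes the induction.
Individuals apply in order of preference and only to acceptable institutions.
So $\eta^*$ is individually rational, and $D_s^n=D_s(\mu^*)$ at the last step.
By \eqref{eq:fixed}, $\eta^*$ is admissible.

Now let $\eta$ be admissible, and suppose that no $i$ is rejected by $\mu_i$
before step $n$. Then $D_s^n\subseteq D_s(\mu)$ for all $s$. By Lemma 1 and
\eqref{eq:fixed}, anyone whom $s$ rejects at step $n$ lies outside
$C_s(D_s(\mu))=\mu_s$. By induction, no $i$ is ever rejected by $\mu_i$. Since
$\eta$ is individually rational, it follows that $\mu_i^*R_i\mu_i$ for all $i$
and that everyone matched by $\mu$ is matched by $\mu^*$. On the other hand,
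$D_s(\mu^*)\subseteq D_s(\mu)$, so Lemma 1 gives $|\mu_s^*|\le|\mu_s|$ for
every $s$. The two sets of matched individuals therefore coincide. \qed

\medskip
It remains to prove incentive compatibility and uniqueness. Fix $i$ and the
reports of everyone else. An admissible assignment stays admissible when
\begin{itemize}
\item[(a)] $i$ changes her preference so that her match remains individually
rational and she claims no new institution, or
\item[(b)] $i$ is unmatched and changes her category to GC.
\end{itemize}
Indeed, neither change affects the rosters or open-first, and each can only
remove requirements from (M) and (N).

Let $P^s$ be a preference under which only $s$ is acceptable. If an admissible
assignment places $i$ at $s$, then by (a) it stays admissible when she
switches to $P^s$. All admissible assignments at the new profile match the
same individuals, by Lemma 3. This proves:
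\begin{itemize}
\item[(c)] If \emph{some} admissible assignment places $i$ at $s$ when she
reports category $t$ and some preference, then \emph{every} admissible
assignment does so when she reports $(P^s,t)$.
\end{itemize}

\paragraph{Incentive compatibility.} Suppose that DA-BT gives $i$ the match
$\mu_i^*$ at $(P_i,t_i)$ and a match $s$ with $sP_i\mu_i^*$ at
$(\widetilde P_i,\widetilde t_i)$, where $\widetilde t_i\in\{t_i,GC\}$. Then
$s$ is an institution acceptable under $P_i$. Obtain $P_i'$ from $P_i$ by
moving $\emptyset$ to just below $s$, and let $\eta'$ be the DA-BT outcome at
$(P_i',t_i)$.

If $\eta'$ matches $i$, it gives her $s$ or better, and by (a) it is
admissible at $(P_i,t_i)$. This contradicts Lemma 3. If $\eta'$ leaves $i$
unmatched, then by (a) and (b) it is admissible at $(P^s,\widetilde t_i)$.
This contradicts (c).

\paragraph{Uniqueness.} Let $\varphi$ satisfy the five axioms, and let
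$\eta=\varphi(P,T)$. Suppose $\mu_i\ne\mu_i^*$ for some $i$. By Lemma 3,
$s=\mu_i^*$ is an institution and $sP_i\mu_i$. By (c), $\varphi$ places $i$ at
$s$ when she reports $(P^s,t_i)$, contrary to incentive compatibility. Hence
$\mu=\mu^*$, and \eqref{eq:fixed} gives $\eta=\eta^*$. This proves Theorem 2.
\qed

\paragraph{Two variants.} Under the alternative convention of Remark 1, Case 1
of Lemma 2 is immediate: (N) forces $\overline E=A$, and all positions are
open. In Case 2, (N) forces $|\overline E|\ge m$, so the two conventions
agree. The rest of the proof is unchanged.

If an institution may find individuals unacceptable, the axioms are read as
giving them neither a position nor a claim there. Let $C_s$, $B_s$, and the
definition of fitting disregard the unacceptable members of $A$. Lemmas 1 and
2 then follow by applying them to the acceptable members, and the rest of the
proof is again unchanged.

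\end{document}
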